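\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{fact}[lemma]{Fact}
\newtheorem*{problem}{Problem}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\PSL}{PSL}
\newcommand{\oo}{^\circ}

\begin{document}

\title{Alternating groups acting on groups of finite Morley rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If $\Alt(n)$ acts faithfully on a connected nonsolvable group of finite
Morley rank, and $n\ge 32$, then the rank is at least $n+1$, and this is
best possible. If $\Alt(n)$ is a subgroup of a connected group, the rank is
at least quadratic in $n$. The proof combines the theory of $2$-tori with a
rank formula obtained from the black box treatment of pairs of involutions.
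\end{abstract}

\maketitle

\section{Introduction}

A large finite simple group needs room in which to act. For actions on
vector spaces, the amount of room is a classical topic in representation
theory. For actions on algebraic groups one can usually pass to the Lie
algebra and return to the linear case. A group of finite Morley rank has a
dimension, but it has no tangent space, and unless one assumes the
Cherlin--Zilber Algebraicity Conjecture it is not clear that anything of the
linear theory survives.

The alternating groups are the natural test case. They occur unavoidably in
the work of Borovik and Cherlin on permutation groups \cite{BoCh}, where
generic multiple transitivity produces symmetric groups acting on point
stabilizers; see \cite{KR} for recent work on that subject. Corredor, Deloro
and Wiscons \cite{CDW} showed that a connected \emph{abelian} group admitting
$\Alt(n)$ has rank at least $n-2$, for $n\ge10$, just as in the linear case.
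For a connected \emph{nonsolvable} group the conjectured bound is $n$, for
$n$ large. Alt{\i}nel and Wiscons took up this problem in \cite{AW1} and
solved it for groups without involutions. They later treated $L$-groups, in
which the simple sections of odd type are assumed to be algebraic \cite{AW2}.
We solve the problem with no hypothesis on involutions or on sections, and
find the exact bound.

\begin{theorem}\label{thm:main}
Let $n\ge32$, and let $\Alt(n)$ act definably and faithfully by automorphisms
on a connected nonsolvable group $G$ of finite Morley rank. Then
$$\rk(G)\ge n+1.$$
If $n\ge36$ and equality holds, then the connected solvable radical of $G$ is
abelian of rank $n-2$, and the quotient of $G$ by its solvable radical is
$\PSL_2(K)$ for some algebraically closed field $K$.
\end{theorem}

The bound is attained for every such $n$. Take $K$ algebraically closed of
characteristic dividing $n$, and $G=\PSL_2(K)\times M$, where $M$ is the
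composition factor of dimension $n-2$ of the permutation module over $K$.
Some restriction on $n$ is needed, since $\Alt(5)<\PSL_2(\mathbb C)$. We have
not tried to optimize it.

In this example the action takes place entirely in the radical. Elsewhere one
expects much more, as the simple algebraic groups containing $\Alt(n)$ have
dimension at least $\binom{n-2}{2}$. Set
$$\beta(n)=\binom{\lfloor n/4\rfloor+1}{2}\ \ge\ \frac{(n-3)(n+1)}{32}.$$

\begin{theorem}\label{thm:subgroup}
Let $G$ be a connected group of finite Morley rank containing $\Alt(n)$, with
$n\ge32$. Then $\rk(G)\ge\beta(n)$.
\end{theorem}

The group $\mathrm{SO}_{n-1}(\mathbb C)$ shows that the order of growth is
correct. A finite classical simple group of untwisted rank $\ell$ contains
$\Alt(\ell-1)$. So the finite simple subgroups of a connected group of Morley
rank $r$ have degree or Lie rank $O(\sqrt r)$, as the Algebraicity Conjecture
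predicts.

For outer actions the analysis is governed by a maximal \emph{$2$-torus},
that is, a maximal divisible abelian $2$-subgroup.

\begin{theorem}\label{thm:simple}
Let $A=\Alt(n)$, with $n\ge32$, act definably and faithfully on an infinite
simple group $G$ of finite Morley rank. Let $H=G\rtimes A$, and let $S$ be a
maximal $2$-torus of $G$. Then one of the following holds.
\begin{enumerate}
\item[(a)] $A$ acts by inner automorphisms, and $\rk(G)\ge\beta(n)$.
\item[(b)] The action is outer, $H=G\,C_H(S)$, and
$$\rk(G)\ge\binom{\lfloor n/s\rfloor}{2}(s-1)^2$$
for every power $s\ge8$ of $2$. In particular $\rk(G)\ge\beta(n)$, and
$\rk(G)\ge\frac12n^2-O(n^{3/2})$.
\item[(c)] The action is outer, $C_H(S)\le G$, and $\rk(G)\ge2n-4$.
\end{enumerate}
\end{theorem}

Simple groups without involutions fall under (b). For these the linear bound
of \cite{AW1} is thus replaced by one which agrees asymptotically with the
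algebraic case. In case (c) we obtain only a linear bound. This suffices for
Theorem \ref{thm:main}, but it leaves the following open.

\begin{problem}
Is there a quadratic lower bound in case {\rm (c)}?
\end{problem}

Our substitute for the Lie algebra comes from the proof by Borovik, Burdges
and Cherlin that connected groups of degenerate type have no involutions
\cite{BBC}. Borrowing from black box group theory, they attach to a pair of
involutions $i,j$ an element of the definable hull of $ij$, namely a square
root of $ij$ or an involution. This gives maps which are covariant under
$C(i)$, so that their fibers have constant rank. We use the same maps to
compute ranks exactly.

Let $G$ be a definable normal subgroup of a group $H$ of finite Morley rank.
An involution of $H$ is \emph{isolated} (with respect to $G$) if it commutes
with none of its $G$-conjugates other than itself.

\begin{theorem}\label{thm:formula}
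Let $E\le H$ be a finite elementary abelian $2$-group with $E\cap G=1$, all
of whose involutions are isolated. For each nontrivial character
$\chi:E\to\{\pm1\}$ set
$$m_\chi=\rk C_G(\ker\chi)-\rk C_G(E).$$
Then for every subgroup $U\le E$,
$$\rk C_G(U)=\rk C_G(E)+\sum_{\chi\ne1,\ \chi(U)=1}m_\chi.$$
\end{theorem}

This is the analog of the Brauer--Wielandt formula for coprime actions
\cite{Wi}, and of Borel's formula for actions on spheres \cite{Bo}. When $G$
has no involutions it is a counted form of \cite[Proposition 9.1]{BBC}, and
we make no claim of novelty in that case. When $G$ has involutions, those of
$A$ need not be isolated. The main point in case (b) is that they can be
replaced by others which are, without any loss of symmetry.

\medskip

Our notation is that of \cite{BN}. In particular $d(X)$ is the smallest
definable subgroup containing $X$, and $\sigma(G)$ is the solvable radical.
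A subgroup \emph{covers} a quotient if it maps onto it. Throughout,
$A=\Alt(n)$ with $n\ge32$. We may and do assume that our structures are
$\aleph_1$-saturated.

\section{Tori and genericity}

This section collects the outside material and three general lemmas. A
\emph{unipotent} $2$-subgroup is a connected definable $2$-subgroup of
bounded exponent. A group has \emph{$2^\perp$ type} if it has no nontrivial
subgroup of this kind.

\begin{fact}[\cite{BN,Ch,PW}]\label{f:sylow}
Let $G$ be a group of finite Morley rank.
\begin{enumerate}
\item The Sylow $2$-subgroups of $G$ are conjugate, and they map onto Sylow
$2$-subgroups of definable quotients. Each is a finite extension of the
central product of a unipotent $2$-subgroup and a $2$-torus.
\item The maximal $2$-tori of $G$ are conjugate. If $S$ is a $2$-torus then
$N(S)/C(S)$ is finite.
\item For $x\in G$, the group $d(x)$ is the direct product of a divisible
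group and a finite cyclic group. If $x$ normalizes a definable subgroup $K$
and is a $2$-element modulo $K$, then $d(x)\cap xK$ contains a $2$-element.
\end{enumerate}
\end{fact}

\begin{fact}\label{f:tori}
Let $G$ be a connected group of finite Morley rank and $2^\perp$ type, and
$S$ a maximal $2$-torus of $G$.
\begin{enumerate}
\item Every $2$-element of $G$ lies in a $2$-torus, and every $2$-element of
$C(S)$ lies in $S$ \cite[Theorem 3 and its Corollary]{BuCh}.
\item $C(S)$ is connected \cite{AB}.
\item If $u\in G$ is an involution, then $C(u)/C\oo(u)$ has exponent at most
$2$ \cite{De}.
\end{enumerate}
\end{fact}

\begin{fact}[{\cite[Theorem 2]{BuCh}}]\label{f:coset}
Let $G$ be a group of finite Morley rank and $2^\perp$ type, $a\in G$ a
$2$-element, and $T$ a maximal $2$-torus of $C(a)$. Then the union of the
$G\oo$-conjugates of $aC\oo(a,T)$ is generic in $aG\oo$.
\end{fact}

\begin{fact}[\cite{ABC}; cf.\ {\cite[\S8]{BBC}}]\label{f:even}
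Let $G$ be a group of finite Morley rank, and $B$ the connected definable
subgroup generated by its unipotent $2$-subgroups. Then $B/\sigma(B)$ is a
direct product of simple algebraic groups over algebraically closed fields.
In particular an infinite simple group of finite Morley rank is algebraic or
of $2^\perp$ type.
\end{fact}

\begin{fact}\label{f:alt}
Recall that $A=\Alt(n)$ with $n\ge32$.
\begin{enumerate}
\item A connected abelian group of finite Morley rank on which $A$ acts
definably and faithfully has rank at least $n-2$ \cite{CDW}.
\item A nontrivial projective representation of $A$, over any field, has
degree at least $n-2$ \cite[Proposition 5.3.7]{KL}.
\item No exceptional simple algebraic group contains $A$ \cite{LS}.
\end{enumerate}
\end{fact}

In the next three lemmas we work inside a fixed group of finite Morley rank,
and $L$ is a connected definable subgroup.

\begin{lemma}\label{L:generic}
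Let $N$ be a definable subgroup and $b$ an element. If $b^x\in N$ for all $x$
in a generic subset $X$ of $L$, then $b^L\subseteq N$.
\end{lemma}

\begin{proof}
The group $N_0=\bigcap_{x\in L}N^x$ is a finite intersection
$N^{x_1}\cap\dots\cap N^{x_m}$ with $x_i\in L$. As $L$ is connected, there is
an $x\in\bigcap_iXx_i$. Then $b^x\in N^{x_i}$ for each $i$, so $b^x\in N_0$.
Since $L$ normalizes $N_0$, we have $b^L\subseteq N_0\le N$.
\end{proof}

For elements $a,b$ normalizing $L$, set
$$\delta_L(a,b)=\rk(L)-\rk C_L(a)-\rk C_L(b)+\rk C_L(a,b).$$

\begin{lemma}\label{L:delta}
We have $\delta_L(a,b)\ge0$. If $a$ and $b$ commute and $\delta_L(a,b)=0$,
then $a$ commutes with every element of $b^L$.
\end{lemma}

\begin{proof}
The set $X=C_L(b)C_L(a)$ has rank $\rk(L)-\delta_L(a,b)$, which gives the
first point. If $a$ and $b$ commute, then $b^x\in C(a)$ for all $x\in X$. If
also $\delta_L(a,b)=0$, then $X$ is generic and Lemma \ref{L:generic}
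applies.
\end{proof}

The last lemma is a variation on the torality argument of \cite{BuCh}.

\begin{lemma}\label{L:twisted}
Suppose that $L$ has $2^\perp$ type, and let $e\notin L$ be an involution
normalizing $L$. If some element of $eL$ centralizes a maximal $2$-torus of
$L$, then so does $e$.
\end{lemma}

\begin{proof}
We work in $L\langle e\rangle$. By Fact \ref{f:sylow}(3), some $2$-element
$a\in eL$ centralizes a maximal $2$-torus of $L$. Applying Fact \ref{f:coset}
to $a$, we see that the elements of a generic subset of $eL$ centralize
maximal $2$-tori of $L$. Let $T$ be a maximal $2$-torus of $C(e)$. By Fact
\ref{f:coset} applied to $e$, some $x\in eC\oo(e,T)$ centralizes a maximal
$2$-torus of $L$.

Take a $2$-element $b\in d(x)\cap eC\oo(e,T)$. Then $eb$ is a $2$-element of
$C\oo(e,T)$, so $eb\in T$ by Fact \ref{f:tori}(1). Now $b$ centralizes $T$,
and as $b\in d(x)$ it also centralizes a maximal $2$-torus of $L$. So a
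maximal $2$-torus of $C(b)$ containing $T$ is maximal in $L$. It centralizes
$b$ and $eb$, and hence $e$.
\end{proof}

\section{Convexity}

Here we prove Theorem \ref{thm:subgroup}. The idea is that along a suitable
chain of centralizers the rank is a strictly convex function.

\begin{proposition}\label{P:inner}
Let $G$ be a connected group of finite Morley rank and $2^\perp$ type
containing $A$. Then $\rk(G)\ge\beta(n)$.
\end{proposition}

\begin{proof}
Let $g=\lfloor n/4\rfloor$. Choose disjoint subsets $X_1,\dots,X_g$ of
$\{1,\dots,n\}$ of size $4$, and a double transposition $a_i$ with support
$X_i$ for each $i$. For $J\subseteq\{1,\dots,g\}$ set
$$X_J=\bigcup_{i\in J}X_i,\qquad L_J=C_G\oo(a_i:i\notin J).$$
For $i\in J$ we have $C\oo_{L_J}(a_i)=L_{J\setminus\{i\}}$. Every permutation
of the $a_i$ is induced by an element of $A$, so the rank of $L_J$ depends
only on $k=|J|$. Call it $r_k$.

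We claim that
\begin{equation}\label{eq:inside}
\Alt(X_J)\le L_J.
\end{equation}
This is clear for $|J|=g$. Suppose that it holds for $J$, and let $i\in J$.
Then $a_i\in L_J$. The $3$-cycles on $X_{J\setminus\{i\}}$ lie in
$C_{L_J}(a_i)$ and have odd order, so by Fact \ref{f:tori}(3) they lie in
$L_{J\setminus\{i\}}$. Thus \eqref{eq:inside} follows by downward induction.

By \eqref{eq:inside} the group $L_{\{1\}}$ does not centralize $a_1$, so
$r_1-r_0\ge1$. Now let $|J|=k\ge2$, and let $i,j\in J$ be distinct. Some
conjugate of $a_j$ under $\Alt(X_J)$ fails to commute with $a_i$. By
\eqref{eq:inside} and Lemma \ref{L:delta},
$$r_k-2r_{k-1}+r_{k-2}=\delta_{L_J}(a_i,a_j)\ge1.$$
Hence $r_k-r_{k-1}\ge k$ for $1\le k\le g$, and
$\rk(G)=r_g\ge1+2+\dots+g=\beta(n)$.
\end{proof}

\begin{lemma}\label{L:algebraic}
Let $G$ be a simple algebraic group over an algebraically closed field $K$,
definable in a structure of finite Morley rank. If $A$ acts faithfully on
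$G$, then it acts by inner automorphisms, and $\rk(G)\ge\beta(n)$.
\end{lemma}

\begin{proof}
The outer automorphisms of $G$ are products of graph and field automorphisms,
and a finite group of automorphisms of $K$ has order at most $2$. So the
finite groups of outer automorphisms of $G$ are solvable, and $A$ embeds in
$G$. By Fact \ref{f:alt}(3) the group $G$ is classical, and by Fact
\ref{f:alt}(2) its natural module has dimension $m\ge n-2$. Thus
$\rk(G)\ge\dim(G)\ge\binom m2\ge\beta(n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:subgroup}]
Let $B$ be as in Fact \ref{f:even}. If $A\le B$, then $A$ embeds in a simple
factor of $B/\sigma(B)$, and Lemma \ref{L:algebraic} applies. Otherwise $A$
embeds in $G/B$. This group has $2^\perp$ type by Fact \ref{f:sylow}(1), and
Proposition \ref{P:inner} applies.
\end{proof}

\section{Black box methods}

In this section $H$, $G$ and $E$ are as in Theorem \ref{thm:formula}. We fix
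a four-group $V=\{1,i,j,k\}\le E$ and a definable $V$-invariant subgroup $L$
of $G$, not necessarily connected.

\begin{lemma}\label{L:dihedral}
Let $v$ be an involution of $V$.
\begin{enumerate}
\item If $y\in LV$ is inverted by $v$, then $y=cm^2$ for some $c,m\in d(y)$
with $c^2=1$ and $m\in L$. Furthermore $vy=(vc)^m$.
\item For $w\in V$ we have $v^L\cap C(w)=v^{C_L(w)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The involution $v$ inverts $d(y)$. Suppose that $t\in d(y)$ has order
$4$. Then $v^t=vt^2$ commutes with $v$ and differs from $v$. It is an
$L$-conjugate of $v$, because $t\in LV$ and $V$ is abelian. This contradicts
isolation.

So by Fact \ref{f:sylow}(3) we have $d(y)=D\times C$, with $D$ uniquely
$2$-divisible and $|C|\le2$. As $LV/L$ has exponent $2$, we have $D\le L$.
Write $y=cm^2$ with $c\in C$ and $m\in D$. Then $(vc)^m=vm^2c=vy$.

(2) Let $v'\in v^L\cap C(w)$, and apply (1) to $y=vv'$. Then $vc$ is an
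$L$-conjugate of $v$ which commutes with $v$, so $c=1$ and $v'=v^m$. Since
$w$ centralizes $y$, it centralizes $m$. The reverse inclusion is clear.
\end{proof}

\begin{lemma}\label{L:BW}
$\rk(L)+2\rk C_L(V)=\rk C_L(i)+\rk C_L(j)+\rk C_L(k)$.
\end{lemma}

\begin{proof}
Let $j'\in j^L$, and apply Lemma \ref{L:dihedral}(1) with $v=i$ and $y=ij'$.
We obtain $c\in d(ij')$ which commutes with $i$ and $j'$, such that $ic$ is
$L$-conjugate to $j'$. By Lemma \ref{L:dihedral}(2) we have $ic=j^z$ for some
$z\in C_L(i)$, and so $c=k^z$.

Any element of $k^L$ which commutes with $i$ and $j'$ centralizes $d(ij')$.
It therefore commutes with $c$, and by isolation it equals $c$. So we have a
definable map
$$\zeta:j^L\longrightarrow k^{C_L(i)}$$
which sends $j'$ to the unique element of $k^L$ commuting with $i$ and $j'$.
It is covariant:
$$\zeta(j'^{\,z})=\zeta(j')^z\qquad\text{for }z\in C_L(i).$$
Hence $\zeta$ is onto, and its fibers have constant rank. The fiber over $k$
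is $j^L\cap C(k)$, which is $j^{C_L(k)}$ by Lemma \ref{L:dihedral}(2).
Computing the rank of $j^L$ in two ways gives
$$\rk(L)-\rk C_L(j)=\bigl(\rk C_L(i)-\rk C_L(V)\bigr)
+\bigl(\rk C_L(k)-\rk C_L(V)\bigr).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
Write $f(U)=\rk C_G(U)-\rk C_G(E)$. We argue by induction on $[E:U]$. If the
index is at most $2$ there is nothing to prove. Otherwise take a four-group
$V=\{1,i,j,k\}\le E$ with $V\cap U=1$. Lemma \ref{L:BW} for $L=C_G(U)$ gives
$$f(U)=f(U\langle i\rangle)+f(U\langle j\rangle)+f(U\langle k\rangle)-2f(UV).$$
A nontrivial character $\chi$ which is trivial on $U$ is trivial on exactly
one of $i,j,k$, or on all three. So by induction $m_\chi$ occurs on the right
with coefficient $1$ or $3-2=1$. No other characters occur.
\end{proof}

\section{Isolation}

We now prepare case (b) of Theorem \ref{thm:simple}. Throughout this section
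we assume the following.
$$(\dag)\qquad
\parbox{0.8\textwidth}{$H=G\rtimes A$ has finite Morley rank, $G$ is
connected and of $2^\perp$ type, $S$ is a maximal $2$-torus of $G$, and
$C_H(S)$ covers $H/G=A$.}$$
Fix a Sylow $2$-subgroup $P$ of $G$ containing $S$. Then $S$ is normal and of
finite index in $P$.

\begin{lemma}\label{L:cover}
$C_H(P)$ covers $A$.
\end{lemma}

\begin{proof}
We have $[P,C_H(S)]\le G\cap C_H(S)=C_G(S)$. So $C_H(S)$ normalizes the
definable group $PC_G(S)$, of which $P$ is a Sylow $2$-subgroup. By the
Frattini argument, $N=N_H(P)\cap C_H(S)$ covers $A$.

By Fact \ref{f:tori}(1) we have $[P,N]\le P\cap C_G(S)=S$. Thus $N$ acts
trivially on $S$ and on $P/S$, and so $N'$ centralizes $P$. As $A$ is
perfect, $N'$ covers $A$.
\end{proof}

Let $s=2^t\ge8$, and suppose that $g=\lfloor n/s\rfloor\ge2$. Choose $g$
disjoint subsets of $\{1,\dots,n\}$ and identify each with the field
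$\mathbb F_s$. Translations, multiplications, and permutations of these
subsets give subgroups
$$E_0=\mathbb F_s^{\,g},\qquad \Lambda=(\mathbb F_s^\times)^g,\qquad
\Sigma=\Lambda\rtimes\Sym(g).$$
All of these permutations are even, and $\Sigma\le N_A(E_0)$. Our aim is to
lift $E_0$ to a group of isolated involutions, retaining the action of
$\Sigma$.

\begin{lemma}\label{L:lift}
Let $Q$ be $P$ or $S$. Let $Y$ be a Sylow $2$-subgroup of the preimage of
$E_0$ in $C_H(Q)$, and let $N_Y=N_{C_H(Q)}(Y)$.
\begin{enumerate}
\item $N_Y$ maps onto $N_A(E_0)$, and the kernel $N_Y\cap G$ centralizes $Y$.
Thus $N_A(E_0)$ acts on $Y$.
\item $Y=Z(Q)\times[Y,\Lambda]$, and $[Y,\Lambda]$ is $\Sigma$-invariant and
maps isomorphically onto $E_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z=Z(Q)$. This group is central in $C_H(Q)$, and it contains all the
$2$-elements of $C_G(Q)$. For $Q=P$ this holds by maximality, and for $Q=S$
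by Fact \ref{f:tori}(1). Since $C_H(Q)$ covers $A$, we have $Y\cap G=Z$ and
$Y/Z\cong E_0$.

(1) The first point is the Frattini argument. Let $x\in N_Y\cap G$ and
$y\in Y$. Then $[y,x]$ and $y^2$ lie in $Z$, so
$$[y,x^2]=[y,x]^2=[y^2,x]=1.$$
By Fact \ref{f:sylow}(3), applied in $d(x)$, some $2$-element of $d(x)$ acts
on $y$ as $x$ does. This element lies in $Z$, so $x$ centralizes $y$.

(2) The commutator map of $Y$ induces a $\Lambda$-invariant bilinear map from
$E_0\times E_0$ to an elementary abelian subgroup of $Z$. The characters of
$\Lambda$ on $E_0\otimes\overline{\mathbb F}_2$ are
$\lambda\mapsto\lambda_i^{2^a}$, for $1\le i\le g$ and $0\le a<t$. As
$t\ge3$, no number $2^a+2^b$ with $0\le a,b<t$ is divisible by $s-1$. So no
product of two of these characters is trivial, and the bilinear map vanishes.

Thus $Y$ is abelian. Since $\Lambda$ has odd order,
$Y=C_Y(\Lambda)\times[Y,\Lambda]$. Since $\Lambda$ centralizes $Z$ and has no
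nontrivial fixed points on $E_0$, we have $C_Y(\Lambda)=Z$. Finally $\Sigma$
normalizes $\Lambda$, and hence $[Y,\Lambda]$.
\end{proof}

Let $E$ be the group $[Y,\Lambda]$ obtained by taking $Q=P$. Then
\begin{equation}\label{eq:E}
E\le C_H(P)',\qquad E\cap G=1,
\end{equation}
and elements of $C_H(P)$ induce on $E\cong E_0$ the natural action of
$\Sigma$.

\begin{lemma}\label{L:Weyl}
$N_G(S)=\bigl(N_G(S)\cap C_G(E)\bigr)\,C_G(S)$.
\end{lemma}

\begin{proof}
Let $D$ be the preimage of $E_0$ in $C_H(S)$. Then $Y=S\times E$ is a Sylow
$2$-subgroup of $D$, and $D=YC_G(S)$. We apply Lemma \ref{L:lift} with $Q=S$.
The action of $\Lambda$ on $Y$ is induced by elements of $C_H(P)$ which
normalize $E$, so $[Y,\Lambda]=E$.

As $N_G(S)$ normalizes $D$, the Frattini argument gives
$$N_G(S)=\bigl(N_G(S)\cap N(Y)\bigr)\,C_G(S).$$
Let $x\in N_G(S)\cap N(Y)$. Then $[x,N_Y]\le N_Y\cap G$, and this group
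centralizes $Y$. So the action of $x$ on $Y$ commutes with that of $\Lambda$,
and $x$ normalizes $[Y,\Lambda]=E$. Hence $[E,x]\le E\cap G=1$.
\end{proof}

\begin{proposition}\label{P:isolated}
Every involution $e\in E$ is isolated.
\end{proposition}

\begin{proof}
Suppose that $e'=e^x$ commutes with $e$, where $x\in G$ and $e'\ne e$. Then
$u=ee'$ is an involution of $C_G(e)$. We are free to conjugate $e'$ and $u$
by elements of $C_G(e)$. As $P$ is a Sylow $2$-subgroup of $C_G(e)$, we may
suppose that $u\in P$.

We first move $u$ into $S$. Let $L=C_G\oo(u)$. By Fact \ref{f:tori}(1), the
involution $u$ lies in a maximal $2$-torus $S_1$ of $G$. Then $S_1\le L$, so
every maximal $2$-torus of $L$ contains $u$ and is maximal in $G$. Set
$$K=L\,C_H(S_1)\le C_H(u).$$
By the Frattini argument $K$ is normal in $C_H(u)$. By $(\dag)$ it covers
$A$, and by Fact \ref{f:tori}(2) we have $K\cap G=L\,C_G(S_1)=L$. Therefore
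$$C_H(u)/K\cong C_G(u)/L,$$
and this is abelian by Fact \ref{f:tori}(3). Since $u\in P$, it follows from
\eqref{eq:E} that
$$e\in C_H(P)'\le C_H(u)'\le K.$$
So some element of $eL$ centralizes $S_1$. By Lemma \ref{L:twisted}, $e$
centralizes a maximal $2$-torus $S_2$ of $L$, and $u\in S_2$. Both $S$ and
$S_2$ are maximal $2$-tori of $C_G(e)$. After a further conjugation we may
therefore suppose that $u\in S$.

Now $e'=eu$ centralizes both $S$ and $S^x$, and these are conjugate in
$C_G(e')$. Adjusting $x$ by an element of $C_G(e')$, we may suppose that
$x\in N_G(S)$. By Lemma \ref{L:Weyl} we may even suppose that $x\in C_G(S)$.
Then $x$ centralizes $u$ and interchanges $e$ and $eu$. By Fact
\ref{f:sylow}(3), some $2$-element of $d(x)$ does the same. But a $2$-element
of $C_G(S)$ lies in $S$, and so centralizes $e$. This is a contradiction.
\end{proof}

We can now count.

\begin{proposition}\label{P:count}
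Assume $(\dag)$, and suppose that $G$ is simple and $C_H(G)=1$. Then
$\rk(G)\ge\binom g2(s-1)^2$.
\end{proposition}

\begin{proof}
By Proposition \ref{P:isolated}, Theorem \ref{thm:formula} applies to $E$.
Write $E=V_1\times\dots\times V_g$, corresponding to the factors of $E_0$,
and take involutions $a\in V_1$ and $b\in V_2$.

The group $[G,b]$ is a nontrivial normal subgroup of $G$, so it is $G$. Hence
$a$ does not commute with every element of $b^G$. By Lemma \ref{L:delta} and
Theorem \ref{thm:formula},
$$0<\delta_G(a,b)=\sum_{\chi(a)=\chi(b)=-1}m_\chi.$$
So $m_\chi\ge1$ for some character $\chi$ which is nontrivial on exactly $w$
of the factors $V_i$, where $w\ge2$.

The action of $\Sigma$ on $E$ is induced by $H$, so the multiplicities are
constant on the $\Sigma$-orbit of $\chi$. This orbit has size
$\binom gw(s-1)^w$. Theorem \ref{thm:formula} with $U=1$ then gives
$$\rk(G)\ge\binom gw(s-1)^w\ge\binom g2(s-1)^2.$$
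The last inequality holds because $(s-1)^{w-2}\ge\binom w2$ and
$\binom gw\binom w2\ge\binom g2$.
\end{proof}

\section{Faithful actions on tori}

In case (c), an extension of $A$ acts faithfully on a $2$-torus. The Pr\"ufer
rank of a $2$-torus is not bounded by the Morley rank of its definable hull,
so linear representation theory does not apply directly. We adapt instead the
reduction of Feit and Tits \cite{FT}.

Let a finite group $F$ act definably on a divisible abelian group $T$ of
finite Morley rank. Then $\mathbb Q[F]$ acts on $T$ up to isogeny. Orthogonal
idempotents with sum $1$ decompose $T$ as an almost direct product of
connected definable subgroups, whose ranks add up to $\rk(T)$.

In particular an abelian subgroup $B\le F$ decomposes $T$ into
\emph{$B$-components} $T_K$, indexed by the subgroups $K\le B$ with $B/K$
cyclic. The group $K$ centralizes $T_K$, while each element of $B\setminus K$
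has only finitely many fixed points on $T_K$. The normalizer of $B$ permutes
the components.

\begin{lemma}\label{L:FT}
If $F$ acts faithfully on $T$ and has $A$ as a quotient, then
$\rk(T)\ge n-2$.
\end{lemma}

\begin{proof}
We may suppose that no proper subgroup of $F$ covers $A$. Then the kernel $N$
of $F\to A$ lies in the Frattini subgroup, and is nilpotent. Every proper
normal subgroup of $F$ lies in $N$. So $F$ is perfect, and every nontrivial
quotient of $F$ has the same properties. Replacing $T$ by a subgroup and $F$
by a quotient, we may also suppose that $F$ centralizes every proper connected
definable $F$-invariant subgroup of $T$.

Let $B$ be an abelian normal subgroup of $F$. Then $F$ permutes the
nontrivial $B$-components transitively. If there is more than one, then the
resulting permutation group has $A$ as a quotient, so there are at least $n$
of them and $\rk(T)\ge n$. We may therefore suppose that for every such $B$
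there is only one. Then $B$ is cyclic, its nontrivial elements have finitely
many fixed points on $T$, and $B$ is central as $F$ is perfect.

Let $Z=Z(F)$. If $N=1$, then Fact \ref{f:alt}(1) applies. Otherwise we claim
that there is a subgroup $M\le F$ such that
\begin{equation}\label{eq:M}
Z(M)=Z,\quad M/Z\text{ is elementary abelian of order }r^{2m},\quad
m\ge(n-5)/4,
\end{equation}
where $r$ is prime.

Suppose first that $N=Z\ne1$. Then $F$ is the double cover of $A$. Fix
$h=\lfloor n/2\rfloor$ disjoint transpositions. Two products of even numbers
of these have commuting lifts in $F$ exactly when they have an even number of
factors in common. So on this group of rank $h-1$, the commutator form has a
radical of dimension at most $1$. For $M$ we take the preimage of a complement
to the radical.

Suppose next that $N>Z$. Let $M/Z$ be a minimal normal subgroup of $F/Z$
contained in $N/Z$. It is an elementary abelian $r$-group, centralized by
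$N$. The abelian normal subgroup $Z(M)$ is central, so $Z(M)=Z$. Hence the
commutator form on $M/Z$ is nondegenerate, and the dimension is an even
number $2m$. The perfect group $F$ does not centralize $M$, so it does not
centralize $M/Z$. By Fact \ref{f:alt}(2) we have $2m\ge n-2$. This proves
\eqref{eq:M}.

Now let $B/Z$ be a maximal totally isotropic subspace of $M/Z$. Then $B$ is
an abelian normal subgroup of $M$. Take a nontrivial $B$-component $T_K$. As
$K$ centralizes the infinite group $T_K$, we have $K\cap Z=1$. As $B/K$ is
cyclic, we have $|KZ/Z|\ge r^{m-1}$. Furthermore $[K,N_M(K)]\le K\cap Z=1$,
so $N_M(K)=C_M(K)$, and this has index at least $r^{m-1}$ in $M$. Thus $T_K$
has at least $r^{m-1}$ conjugates under $M$, and
$$\rk(T)\ge2^{m-1}\ge2^{(n-9)/4}\ge n.\qedhere$$
\end{proof}

The use of torsion in the next proof comes from \cite{BoCh}.

\begin{proposition}\label{P:torus}
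With the notation of Theorem \ref{thm:simple}, suppose that $C_H(S)\le G$.
Then $\rk(G)\ge2n-4$.
\end{proposition}

\begin{proof}
By the Frattini argument $N_H(S)$ covers $A$. So the finite group
$F=N_H(S)/C_H(S)$ has $A$ as a quotient, and in particular $S\ne1$.

Let $T=d(S)$, a divisible abelian group, and let $O$ be its largest
torsion-free definable subgroup. Since $S$ embeds in $T/O$, the group $F$
acts faithfully on $T/O$. By Lemma \ref{L:FT},
$$\rk(T/O)\ge n-2.$$

Let $N=N_G(T)$, a proper subgroup of $G$. The torsion subgroup of $T$ is
countable. Take $x\in G$ generic over this subgroup and the parameters
defining $T$. Suppose that $t^x\in N$ for some torsion element $t\ne1$ of
$T$. Then Lemma \ref{L:generic} gives $t^G\subseteq N$, contrary to
simplicity. So $T^x\cap N$ is torsion-free, and its rank is at most $\rk(O)$.
Therefore
$$\rk(G)\ge\rk(T^xN)\ge\rk(T)+\rk(N)-\rk(O)\ge2\rk(T/O)\ge2n-4.\qedhere$$
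\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:simple}}

\begin{proof}[Proof of Theorem \ref{thm:simple}]
If some nontrivial element of $A$ acts as an inner automorphism, then all of
them do. Then $A$ embeds in $G$, and Theorem \ref{thm:subgroup} gives (a).

Otherwise $C_H(G)=1$. By Lemma \ref{L:algebraic} the group $G$ is not
algebraic, so it has $2^\perp$ type by Fact \ref{f:even}. As $N_H(S)$ covers
$A$, the image of $C_H(S)$ in $A$ is a normal subgroup. If it is trivial,
then Proposition \ref{P:torus} gives (c). If it is $A$, then $(\dag)$ holds.
Proposition \ref{P:count} then gives the displayed inequality in (b), which
is vacuous when $\lfloor n/s\rfloor<2$.

For the last two assertions of (b), first take $s=8$ and
$g=\lfloor n/8\rfloor\ge4$. Then
$$\beta(n)\le(2g+1)(g+1)\le49\binom g2.$$
For $n\ge64$ we may also take $\sqrt n\le s<2\sqrt n$, and then
$$\rk(G)\ge\tfrac12(n-2s)^2(1-1/s)^2\ge\tfrac12n^2-O(n^{3/2}).\qedhere$$
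\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\bar G=G/\sigma(G)$. This is a nontrivial connected group. Its socle is
a direct product of finitely many infinite definable simple groups, and has
trivial centralizer in $\bar G$. Connected groups of rank at most $2$ are
solvable \cite{BN}, so each simple factor has rank at least $3$.

Suppose first that $A$ acts nontrivially on $\bar G$. Then it acts
nontrivially on the socle, since otherwise $[\bar G,A]$ would centralize the
socle. If $A$ permutes the simple factors nontrivially, then there are at
least $n$ of them, and $\rk(G)\ge3n$. If not, then $A$ acts faithfully on one
of them, and Theorem \ref{thm:simple} applies. In either case
$$\rk(G)\ge\min\bigl(\beta(n),\,2n-4\bigr).$$
Now $\binom{g+1}2\ge4g+4$ for $g\ge8$, with strict inequality for $g\ge9$.
Taking $g=\lfloor n/4\rfloor$, we find that $\rk(G)\ge n+1$, and that the
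inequality is strict for $n\ge36$.

Suppose now that $A$ centralizes $\bar G$, and let $R=\sigma\oo(G)$. The
group $[G,A]$ is connected and definable, so it lies in $R$. A nontrivial
perfect group cannot act faithfully while centralizing all the factors of a
finite normal series. So $A$ acts faithfully on some factor of the derived
series of $R$. This factor is connected and abelian, and by Fact
\ref{f:alt}(1) its rank is at least $n-2$. Hence
$$\rk(G)=\rk(R)+\rk(\bar G)\ge(n-2)+3=n+1.$$
If equality holds, then $R$ coincides with the factor in question, and
$\bar G$ is simple of rank $3$. By Fr\'econ's theorem \cite{Fr} we then have
$\bar G\cong\PSL_2(K)$ for some algebraically closed field $K$.
\end{proof}

\section{Afterword: The missing Lie algebra}

For an algebraic group in characteristic other than $2$, the numbers $m_\chi$
of Theorem \ref{thm:formula} are the multiplicities of the characters of $E$
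on the Lie algebra. Proposition \ref{P:count} then has a familiar meaning.
Characters supported on a single factor of $E$ are those one finds in a
permutation module. Characters supported on two factors are those one finds
in its exterior square. A simple group must involve some characters which are
supported on at least two factors, and their number accounts for the
quadratic bound.

The black box map $\zeta$ recovers these multiplicities from the group law
alone. It requires no information about simple sections, which is why no
inductive hypothesis of $K^*$ or $L$ type appears in our theorems. Its one
requirement is isolation, and this also marks the limits of the method. In
case (a) the involutions are not isolated, and convexity gives the right
order of growth but not the expected constant $\frac12$. In case (c) they
invert nontrivial $2$-tori, as do all other involutions in their cosets. An
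extension of Lemma \ref{L:BW} to arbitrary four-groups acting on connected
groups of $2^\perp$ type would give the expected asymptotic bound in all
three cases.

\begin{thebibliography}{99}

\bibitem{ABC}
T.~Alt{\i}nel, A.~Borovik and G.~Cherlin,
\emph{Simple Groups of Finite Morley Rank},
Math. Surveys Monogr. 145, Amer. Math. Soc., 2008.

\bibitem{AB}
T.~Alt{\i}nel and J.~Burdges,
On analogies between algebraic groups and groups of finite Morley rank,
\emph{J. London Math. Soc.} 78 (2008), 213--232.

\bibitem{AW1}
T.~Alt{\i}nel and J.~Wiscons,
Actions of $\Alt(n)$ on groups of finite Morley rank without involutions,
arXiv:2205.06173.

\bibitem{AW2}
T.~Alt{\i}nel and J.~Wiscons,
Bounding the degree of generic sharp transitivity, preprint, 2024.

\bibitem{Bo}
A.~Borel,
\emph{Seminar on Transformation Groups},
Ann. of Math. Stud. 46, Princeton Univ. Press, 1960.

\bibitem{BBC}
A.~Borovik, J.~Burdges and G.~Cherlin,
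Involutions in groups of finite Morley rank of degenerate type,
\emph{Selecta Math.} 13 (2007), 1--22; arXiv:0711.4166.

\bibitem{BoCh}
A.~Borovik and G.~Cherlin,
Permutation groups of finite Morley rank,
in \emph{Model Theory with Applications to Algebra and Analysis}, Vol.~2,
London Math. Soc. Lecture Note Ser. 350, Cambridge Univ. Press, 2008.

\bibitem{BN}
A.~Borovik and A.~Nesin,
\emph{Groups of Finite Morley Rank},
Oxford Logic Guides 26, Oxford Univ. Press, 1994.

\bibitem{BuCh}
J.~Burdges and G.~Cherlin,
Semisimple torsion in groups of finite Morley rank,
\emph{J. Math. Log.} 9 (2009), 183--200; arXiv:0801.3953.

\bibitem{Ch}
G.~Cherlin,
Good tori in groups of finite Morley rank,
\emph{J. Group Theory} 8 (2005), 613--621.

\bibitem{CDW}
L.~J.~Corredor, A.~Deloro and J.~Wiscons,
$\Sym(n)$- and $\Alt(n)$-modules with an additive dimension,
\emph{J. Algebra} 623 (2023), 1--33.

\bibitem{De}
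A.~Deloro,
Steinberg's torsion theorem in the context of groups of finite Morley rank,
\emph{J. Group Theory} 12 (2009), 709--710.

\bibitem{FT}
W.~Feit and J.~Tits,
Projective representations of minimum degree of group extensions,
\emph{Canad. J. Math.} 30 (1978), 1092--1102.

\bibitem{Fr}
O.~Fr\'econ,
Simple groups of Morley rank $3$ are algebraic,
\emph{J. Amer. Math. Soc.} 31 (2018), 643--659.

\bibitem{KR}
U.~Karhum\"aki and N.~Ramsey,
The Borovik--Cherlin conjecture holds in ACF, arXiv:2609.02198.

\bibitem{KL}
P.~Kleidman and M.~Liebeck,
\emph{The Subgroup Structure of the Finite Classical Groups},
London Math. Soc. Lecture Note Ser. 129, Cambridge Univ. Press, 1990.

\bibitem{LS}
M.~Liebeck and G.~Seitz,
On finite subgroups of exceptional algebraic groups,
\emph{J. Reine Angew. Math.} 515 (1999), 25--72.

\bibitem{PW}
B.~Poizat and F.~Wagner,
Liftez les Sylows! Une suite \`a ``Sous-groupes p\'eriodiques d'un groupe
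stable'',
\emph{J. Symbolic Logic} 65 (2000), 703--704.

\bibitem{Wi}
H.~Wielandt,
Beziehungen zwischen den Fixpunktzahlen von Automorphismengruppen einer
endlichen Gruppe,
\emph{Math. Z.} 73 (1960), 146--158.

\end{thebibliography}

\end{document}
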